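\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\bd}[1]{{\boldsymbol #1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The Butler--Graham Conjecture for Composite Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Butler and Graham conjectured that one point can be marked on every coordinate line of $[k]^n$, with each point marked either $a$ or $b$ times, whenever counting points and lines does not forbid it. Ma, Sun and Yu proved this for prime $k$ and for $a=0$. We prove it whenever $\gcd(k,b-a)$ has at most two odd prime divisors. This covers all prime powers $k$ and all $k<105$. For arbitrary $k$ we prove it when $(k-1)a+b-n\ge 8k^4$.

{\bf MSC classes:} 05B15 05B40 94B05
\end{abstract}

\section{Introduction}

A {\em line} of $[k]^n$ is a set of $k$ points obtained by fixing all coordinates but one. A {\em marking} selects one point on every line. Following~\cite{BG}, we write $[a,b]_k^n$ for a marking in which every point is selected $a$ or $b$ times. Throughout, $k\ge2$ and $0\le a<b\le n$. Call $(a,b,n,k)$ {\em admissible} if there are nonnegative integers $N_a,N_b$ with $N_a+N_b=k^n$ and $aN_a+bN_b=nk^{n-1}$. Counting points and lines shows that this condition is necessary.

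\begin{conjecture}[Butler, Graham~\cite{BG}]
A marking $[a,b]_k^n$ exists for every admissible $(a,b,n,k)$.
\end{conjecture}

The conjecture is known for $k=2$ (Buhler, Butler, Graham and Tressler~\cite{BBGT}) and for $n\le5$ (Butler and Graham~\cite{BG}). Ma, Sun and Yu~\cite{MSY} proved it for prime $k$ and for $a=0$, and sketched a proof for prime powers under an extra divisibility hypothesis. We know of no later progress. We prove two results.

\begin{theorem}\label{main}
Suppose that $\gcd(k,b-a)$ has at most two odd prime divisors. Then $[a,b]_k^n$ exists if and only if $(a,b,n,k)$ is admissible.
\end{theorem}

\begin{theorem}\label{large}
Let $k$ be arbitrary, and suppose that $(k-1)a+b-n\ge 8k^4$. Then $[a,b]_k^n$ exists if and only if $(a,b,n,k)$ is admissible.
\end{theorem}

Theorem~\ref{main} settles the conjecture for every $k=2^\alpha p^\beta q^\gamma$ with $p,q$ prime, and hence for every $k<105$. We do not prove the whole conjecture; Section~\ref{sec:end} says what remains.

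The construction of~\cite{MSY} uses a linear characteristic function on $b-a$ coordinates. For prime $k$, moving by a fixed nonzero amount in the different directions produces all values of this function equally often. This symmetry fails when the amount is a zero divisor. We therefore work in two stages. We first solve a weighted problem in a smaller dimension, in such a way that the moves made in any one direction become invertible after the symbols of that direction are renamed. We then lift the solution to dimension $b-a$, one prime factor at a time. Renaming cannot handle the prime $2$, since an odd cycle is not bipartite. For that prime we use Latin squares with only even cycles.

\medskip\noindent{\bf Related Work}

The problem comes from a hat puzzle of Iwasawa (see~\cite{BBGT}). Each of $n$ players sees the other players' hats and guesses the color of their own, out of $k$ colors. The team wants exactly $a$ or exactly $b$ correct guesses, and its strategies are the markings of $[k]^n$. The solution for $k=2$ in~\cite{BBGT} is built from Hamming codes.

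We take from~\cite{MSY} the division of the coordinates into three groups (Proposition~\ref{mark}) and the characteristic function (Proposition~\ref{small}). Replacing a coordinate by a quasigroup of several coordinates goes back to Phelps~\cite{Phelps}. Our lifting step is close to the splitting constructions for perfect colorings of Hamming graphs in~\cite{BKMTV}. For cycles in Latin squares, see~\cite{Allsop}.

\medskip\noindent{\bf Notations and Preliminaries}

Put
\[
d=b-a,\qquad t=n-b,\qquad h=(k-1)a-t,
\]
so that $n-ka=d-h$. Write $d=rd'$, where $r$ is coprime to $k$ and every prime divisor of $d'$ divides $k$. Let $d_p$ be the largest power of $p$ dividing $d$. Admissibility means that $ka\le n\le kb$ and $d\mid k^{n-1}(n-ka)$. It therefore implies $h\le d$ and $r\mid h$. We use two known results.

\begin{proposition}[\cite{BBGT,BG}]\label{shift}
If $[a,b]_k^n$ exists, then so does $[a+1,b+1]_k^{n+k}$.
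\end{proposition}

\begin{proposition}[\cite{MSY}]\label{zero}
If $(0,b,n,k)$ is admissible, then $[0,b]_k^n$ exists.
\end{proposition}

Suppose that $h\le0$, and put $n'=n-ka$. Then $d\le n'\le kd$ and $r\mid n'$. Also $d'\mid k^{n'-1}$, because every prime exponent of $d'$ is at most $\log_2n'\le n'-1$. So $(0,d,n',k)$ is admissible, and the two propositions give $[a,b]_k^n$. From now on we assume
\[
1\le h\le d,\qquad r\mid h .
\]

We identify $[k]$ with a direct product $G$ of groups of prime order, and call the factors {\em components}. For each prime $p\mid k$ we fix one component of order $p$, and write $s_p$ for the entry of $s\in G$ in it. The nonzero elements of $G$ are called {\em shifts}. Points of $G^e$ are set in boldface, and $s\bd e_i$ has $s$ in position $i$ and $0$ elsewhere.

We also use the integrality of network flows. A feasible transportation problem with integer supplies and demands has an integer solution supported on the same edges as any given real solution.

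\medskip
Section~\ref{sec:lift} defines the weighted problem and the lifting, and Section~\ref{sec:small} gives the tools for solving that problem. Theorems~\ref{main} and~\ref{large} are proved in Sections~\ref{sec:two} and~\ref{sec:general}. The Latin squares are constructed in the appendix.

\section{Plans and Lifting}\label{sec:lift}

A function $\mu:G^e\to G$ is {\em Latin} if it is a bijection on every line. A {\em weight function} is a map $w$ from the shifts to $\{0,1,\dots,a\}$ whose values sum to $h$. Weight functions exist because $h\le(k-1)a$, and we are free to choose one.

\begin{definition}
A {\em plan} of dimension $e$ for $w$ consists of a Latin function $\mu:G^e\to G$, a function $m:G^e\to\{\lfloor h/e\rfloor,\lceil h/e\rceil\}$, and a rule with the following two properties.
\begin{enumerate}
\item Along each of the $e$ lines through a point $\bd y$, that point sends nonnegative real amounts, of total $m(\bd y)$, to the other points of the line.
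\item For every point $\bd y'$ and every shift $s$, the points $\bd y$ with $\mu(\bd y)=\mu(\bd y')-s$ together send $w(s)$ to $\bd y'$.
\end{enumerate}
If $\bd y$ sends a positive amount to $\bd y'$ in direction $i$, we say that direction $i$ {\em uses} the pair $(y_i,y_i')$ and the shift $y_i'-y_i$.
\end{definition}

By flow integrality, all amounts can be made integers without using new pairs.

\begin{proposition}\label{mark}
If there is a plan of dimension $d$, then $[a,b]_k^n$ exists.
\end{proposition}

\begin{proof}
Since $h\le d$, the function $m$ takes values in $\{0,1\}$. Write a point of $G^n$ as $(\bd x,\bd y,\bd z)\in G^d\times G^t\times G^a$, and define its {\em level} to be $\mu(\bd x)+\sum y_i+\sum z_i$. Every line contains one point of each level. We divide the mark of each line as follows.
\begin{enumerate}
\item A line in a $\bd z$-direction gives its mark to its point of level $0$.
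\item A line in a $\bd y$-direction gives $(a-w(s))/t$ to its point of level $s$, for each $s\ne0$. These amounts sum to $1$. If $t=0$, there are no such lines, and $w(s)=a$ for all $s$.
\item Let $(\bd x,\bd y,\bd z)$ be the point of level $0$ on a line in an $\bd x$-direction. If $m(\bd x)=0$, this point gets the mark. If $m(\bd x)=1$, the mark is distributed as $\bd x$ distributes its unit in the plan.
\end{enumerate}
A point of level $0$ receives $a+d=b$ or $a$. A point of level $s\ne0$ receives $w(s)+(a-w(s))=a$. Flow integrality turns this into a marking. \qed
\end{proof}

Let $\Pi$ be a nonempty set of odd primes dividing $k$. A set $S$ of shifts is {\em $\Pi$-good} if some permutation $\pi$ of $G$ satisfies
\[
\big(\pi(x+s)-\pi(x)\big)_p\ne0\qquad\text{for all }x\in G,\ s\in S,\ p\in\Pi .
\]
Let $k$ be even and let $\ell\mid k$ be an odd prime. We call $S$ {\em weakly $\ell$-good} if, for some permutation $\pi$, the components $2$ and $\ell$ of $\pi(x+s)-\pi(x)$ are never both zero for $x\in G$, $s\in S$.

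The next lemma is proved in the appendix.

\begin{lemma}\label{square}
For every odd prime $\ell$ there is a Latin square of order $2\ell$ with the following property. For any two symbols $\alpha\ne\alpha'$, the cells containing $\alpha$ can be $2$-colored so that, for every cell containing $\alpha'$, the $\alpha$-cell in its row and the $\alpha$-cell in its column have different colors.
\end{lemma}

\begin{proposition}\label{lift}
Let $d=eN$ with $N\mid d'$, and suppose that there is a plan of dimension $e$. Each of the following conditions gives a plan of dimension $d$.
\begin{enumerate}
\item[(i)] $\Pi$ contains the odd prime divisors of $N$, and the set of shifts used by each direction is $\Pi$-good.
\item[(ii)] $N$ is a power of $2$, and the set of shifts used by each direction is weakly $\ell$-good.
\item[(iii)] $k$ is a power of $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
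Renaming the symbols of one direction turns a plan into a plan. So we may assume that the permutation $\pi$ of every direction is the identity. We multiply the dimension by one prime factor $p$ of $N$ at a time, taking the odd primes first.

For each step we need a Latin function $\lambda:G^p\to G$. Call a coloring $\psi:\lambda^{-1}(\alpha)\to\Z_p$ {\em perfect for $\alpha'$} if the $p$ neighbors in $\lambda^{-1}(\alpha)$ of every point of $\lambda^{-1}(\alpha')$ have distinct colors. Here neighbors are distinct points on a common line.

For odd $p$, let $\lambda$ be the sum and let $\psi(\bd x)=\sum_{j=1}^p j\,(x_j)_p$. This one coloring is perfect for every used pair $(\alpha,\alpha')$, since $(\alpha'-\alpha)_p\ne0$.

For $p=2$ in cases (i) and (ii), write $G=Q\times G'$ with $Q=\Z_2\times\Z_\ell$, where $\ell\in\Pi$ in case (i). Every used pair differs on $Q$. Let $\lambda$ be the square of Lemma~\ref{square} on $Q$ and the sum on $G'$. By the lemma, each used pair has a perfect coloring. In case (iii), let $\lambda$ be the sum. Then $\psi(\bd x)=\phi(x_2)$ is perfect for any homomorphism $\phi:G\to\Z_2$ with $\phi(\alpha'-\alpha)=1$.

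Now make the amounts of the plan integers. A point $\bd x=(\bd x^1,\dots,\bd x^e)$ of $(G^p)^e$ lies {\em over} $\bd y=(\lambda(\bd x^1),\dots,\lambda(\bd x^e))$. Put $\mu'(\bd x)=\mu(\bd y)$, which is Latin. Write $m(\bd y)=pu+\rho$ with $0\le\rho<p$. For each direction $i$, list the $m(\bd y)$ recipients of $\bd y$ with multiplicity. Assign $u$ of them to each $j\in\{1,\dots,p\}$, and number the remaining {\em spare} ones $0,\dots,\rho-1$. Choose a coloring $\psi_{\bd y,i}$ of $\lambda^{-1}(y_i)$ that is perfect for the $i$-th entries of all the spare recipients. This is possible for $p=2$ as well, because then there is at most one.

Let $\Psi(\bd x)=\sum_i\psi_{\bd y,i}(\bd x^i)\in\{0,\dots,p-1\}$, the sum being taken modulo $p$. Put $m'(\bd x)=u+1$ if $\Psi(\bd x)<\rho$, and $m'(\bd x)=u$ otherwise. Then $m'(\bd x)$ is $\lfloor h/ep\rfloor$ or $\lceil h/ep\rceil$.

The line through $\bd x$ in direction $(i,j)$ contains one point over each recipient of $\bd y$ in direction $i$. Let $\bd x$ send one unit to this point for each recipient assigned to $j$. If $\Psi(\bd x)<\rho$, let it also send one unit to the point over spare recipient number $\Psi(\bd x)$.

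Fix an entry $\bd y'$ of the list and a point $\bd x'$ over $\bd y'$. If the entry is assigned to $j$, it accounts for one unit sent to $\bd x'$ in direction $(i,j)$. If it is spare, the $p$ neighbors of $\bd x'$ over $\bd y$ have distinct values of $\Psi$, so it again accounts for exactly one unit. Thus we have a plan of dimension $ep$.

When $\lambda$ is the sum, direction $(i,j)$ uses only shifts that direction $i$ used. When $\lambda$ comes from Lemma~\ref{square}, the new pairs still differ on $Q$. In either case the next step can be taken. \qed
\end{proof}

\section{Plans of Small Dimension}\label{sec:small}

Let $e=rf$ with $f\mid d'$, and write
\[
h=ce+h',\qquad 0\le h'<e .
\]
Then $r\mid h'$ and
\begin{equation}\label{rem}
h'<\frac{h}{c+1}<\frac{ka}{c+1}.
\end{equation}
The {\em class} of a shift $s$ is the tuple $(s_p)_{p\mid f}$. The shift is {\em regular} if no entry of its class is zero. A {\em load} is a nonnegative real function $P$ on the shifts, and its {\em size} $|P|$ is the sum of its values.

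\begin{proposition}\label{small}
Suppose that $w=P_1+\dots+P_v+R+R'$ is a sum of loads, where $|P_i|=c$, the load $R$ is supported on regular shifts, and $|R|\ge h'$. Suppose also that there are loads $D_1,\dots,D_v$ of size $1$ with $\sum D_i\le R$, each divided among the classes in the same proportions as $R$.

Then there is a plan of dimension $e$ in which each direction $i\le v$ uses only the support of $P_i+D_i$, and the other directions use only the support of $R+R'$. If $h'=0$, the conclusion also holds with all $D_i=0$.
\end{proposition}

\begin{proof}
Let $\mu$ be the sum. If $h'=0$, cut $R+R'$ into further loads $P_{v+1},\dots,P_e$ of size $c$, and let every $\bd y$ send $P_i(s)$ to $\bd y+s\bd e_i$.

Now let $h'>0$. We have $v<e$, because $v(c+1)\le h<e(c+1)$. Let $H$ be the product of groups of prime order with $|H|=f$. An element $s\in G$ acts on $H$ by multiplying its $p$-part by $s_p$. This action depends only on the class of $s$, and it is bijective when $s$ is regular. Label the directions by elements $\beta_i\in H$, using each element $r$ times, and define the characteristic function
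\[
\psi(\bd y)=\sum_i y_i\cdot\beta_i .
\]
Fix $W\subseteq H$ with $|W|=h'/r$. Put $m(\bd y)=c+1$ if $\psi(\bd y)\in W$, and $m(\bd y)=c$ otherwise.

For a regular class $\kappa$ and $x\in H$, the set $I(x,\kappa)=\{i: x-\kappa\cdot\beta_i\in W\}$ has exactly $h'$ elements. Let $\theta_\kappa$ be the proportion of $R$ in class $\kappa$, and let $\gamma=(|R|-h')/(e-v)$. Split the part of $R$ in class $\kappa$ into loads $A_i^{x,\kappa}$, $1\le i\le e$, as follows.
\begin{enumerate}
\item For $i\le v$, take the part of $D_i$ in class $\kappa$ if $i\in I(x,\kappa)$, and take $0$ otherwise.
\item For $i>v$, take a load of size $\theta_\kappa(1+\gamma)$ if $i\in I(x,\kappa)$, and of size $\theta_\kappa\gamma$ otherwise.
\end{enumerate}
This is possible because $\sum D_i\le R$ and the sizes add up to $\theta_\kappa|R|$.

Let $\bd y$ send to $\bd y'=\bd y+s\bd e_i$ the amount $P_i(s)$ if $i\le v$, and the amount $R'(s)/(e-v)$ if $i>v$. If $s$ is regular of class $\kappa$, let it also send $A_i^{\psi(\bd y'),\kappa}(s)$. Summing over $i$ shows that $\bd y'$ receives $w(s)$, as required.

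Finally, $i\in I(\psi(\bd y'),\kappa)$ holds exactly when $\psi(\bd y)\in W$, whatever $\kappa$ is. Also $\gamma+|R'|/(e-v)=c$. So $\bd y$ sends exactly $m(\bd y)$ along each line. \qed
\end{proof}

We next describe the permutations that make sets of shifts good. For an odd prime $p$, fix signs $\eta_\delta\in\{1,-1\}$, $\delta\in\Z_p\setminus\{0\}$, such that
\[
\eta_{-\delta}=-\eta_\delta,\qquad \eta_{-1}=\eta_2=1 .
\]
If $V$ is a product of components other than component $p$, the sets
\[
T_p(\tau)=\{(\delta,\eta_\delta\tau):\delta\in\Z_p\setminus\{0\}\},\qquad\tau\in V,
\]
partition $(\Z_p\setminus\{0\})\times V$.

Let $\chi$ be a homomorphism from $G$ to $\Z_\ell$, where $\ell$ is any prime. Define the integer $g_\chi(x)$ to be term number $\chi(x)$, counted from $0$, of the sequence $0,1,0,1,\dots,0,1,2$ of length $\ell$. For $\ell=2$ use the sequence $0,1$. By inspection,
\begin{equation}\label{incr}
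g_\chi(x+s)-g_\chi(x)\in
\begin{cases}
\{1,-1,-2\}&\text{if }\chi(s)=1,\\
\{0,2,-1\}&\text{if }\chi(s)=2 .
\end{cases}
\end{equation}

\begin{lemma}\label{rename}
\begin{enumerate}
\item[(i)] Let $p$ be odd, and suppose that $\chi$ does not depend on component $p$. Let $\pi$ add $g_\chi(x)$ to component $p$ of $x$. Then $(\pi(x+s)-\pi(x))_p\neq0$ whenever $s_p=0$ and $\chi(s)=\pm1$, and whenever $s_p=\delta\ne0$ and $\chi(s)=2\eta_\delta$.
\item[(ii)] For any product $V$ of components there is an injection $\sigma\mapsto\sigma^*$ from $V\setminus\{0\}$ to $V$ such that each $\sigma$ has a homomorphism $\chi_\sigma$ from $V$ to a group $\Z_\ell$ of prime order with $\chi_\sigma(\sigma)=1$ and $\chi_\sigma(\sigma^*)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from~\eqref{incr}. For the second, if $\eta_\delta=1$ then $\delta\notin\{0,-2,1\}$, and~\eqref{incr} applies again. If $\eta_\delta=-1$, replace $s$ by $-s$.

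(ii) Write $V=V_2\times V_{\rm odd}$. If the odd part of $\sigma$ is nonzero, obtain $\sigma^*$ by doubling that part, and let $\chi_\sigma$ be a suitable multiple of an odd component in which $\sigma$ is nonzero. If $\sigma\in V_2$, put $\sigma^*=\sigma+\sigma_0$ for a fixed nonzero $\sigma_0\in V_2$. Since $\sigma\ne0$ and $\sigma^*\ne\sigma$, some linear form over $\Z_2$ takes the value $1$ at $\sigma$ and $0$ at $\sigma^*$. \qed
\end{proof}

\section{$[a,b]_k^n$ for at Most Two Odd Primes}\label{sec:two}

If $k$ is a power of $2$, apply Proposition~\ref{small} with $e=r$, $v=0$ and $R'=w$, and then Proposition~\ref{lift}(iii). Otherwise let $\mathcal A$ be the set of odd primes dividing $\gcd(k,d)$. If this set is empty, let $\mathcal A$ consist of one odd prime divisor of $k$. Thus $\mathcal A=\{p\}$, or $\mathcal A=\{p,q\}$ with $p<q$. We treat three ranges of $h$. The first two use the following construction.

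\medskip\noindent{\bf The block construction.}
Fix $e$ and $\Pi$, with $c\ge1$. Let $U$ be the set of shifts $s$ with $s_\ell\ne0$ for all $\ell\in\Pi$. We partition $U$ into $J$ {\em blocks}. Each block $B$ contains a {\em reserve} $F$ of regular shifts, and all reserves have the same number of shifts in each class. We partition the shifts outside $U$ into {\em groups} and give distinct groups distinct blocks. For a group $Z$ with block $B$, we specify a set $B'$ such that $F\subseteq B'\subseteq B$ and $Z\cup B'$ is $\Pi$-good.

Suppose that $h>a|U|$. Choose $w$ equal to $a$ on $U$, and write it as a sum of $a$ {\em layers}, each a $0/1$ function equal to $1$ on $U$. Suppose that a layer contains $z$ shifts of $Z$, and put $\nu=\lceil z/c\rceil$. Pad these shifts to a load of size $\nu c$ within the layer, drawing first on $B'\setminus F$ and then evenly on $F$. Cut the result into $\nu$ loads $P_i$, and let their $D_i$ be uniform on $F$. The amount left on $F$ is
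\[
\rho=\min\big(|F|,\ |B'|+z-\nu c\big).
\]
For an unused block, $\nu=0$ and $\rho=|F|$. Let $R$ be the sum of what is left on all reserves in all layers. Proposition~\ref{small} applies if $\rho\ge\nu$ always holds and $|R|\ge h'$. Given the first condition, the second holds in each of two situations:
\begin{enumerate}
\item[(A)] $F=B$ for every block. Then $v(c+1)\le h$, so $v<e$ and $|R|=h-vc\ge h'$.
\item[(B)] $(c+1)\rho\ge k/J$ always. Then $|R|\ge ka/(c+1)>h'$ by~\eqref{rem}.
\end{enumerate}
If $h\le a|U|$, choose $w$ supported on $U$, filling the reserves first. Take $v=0$ and let $R$ be the part of $w$ on the reserves. Then $|R|=\min(h,aJ|F|)\ge h'$ in both situations.

In all cases, every direction of the resulting plan uses a $\Pi$-good set.

\begin{proposition}\label{case1}
If $h<p\,rd_p$, then there is a plan of dimension $d$.
\end{proposition}

\begin{proof}
Take the least $e=rp^j$ with $h/e<p$. Then $e\mid d$ and $1\le c\le p-1$. Let $\Pi=\mathcal A$. The blocks will be sets $T_p(\cdot)$, with $F=B'=B$, and every group will have at most $p-1$ elements.

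We first check that $\rho\ge\nu$. It suffices to show that $\nu c-z+\nu\le p-1$, since also $\nu\le z\le p-1$. For $\nu=1$, the left side is at most $c$. For $\nu\ge2$ we have $(\nu-1)c\le z-1$, and so
\[
\nu c-z+\nu\le c+\nu-1\le(\nu-1)c+1\le z\le p-1 .
\]
We are in situation (A), and it remains to choose the groups.

If $\mathcal A=\{p\}$, write $G=\Z_p\times V$. The group $\{(0,\sigma)\}$ gets the block $T_p(\sigma^*)$. Their union is good by Lemma~\ref{rename}.

If $\mathcal A=\{p,q\}$, write $G=\Z_p\times\Z_q\times V$. The blocks are the sets $T_p(u,\tau)$ with $u\in\Z_q\setminus\{0\}$ and $\tau\in V$. There are three kinds of groups.
\begin{enumerate}
\item For $1\le u\le(q-1)/2$ and $\sigma\in V$, the group $\{\pm(0,u,\sigma)\}$ gets $T_p(2u,\sigma)$. Apply Lemma~\ref{rename}(i) with $\chi(x)=x_q/u$. Component $q$ of these shifts is nonzero and is left unchanged.

\item For $\sigma\in V$, the group $\{(\delta,0,\sigma):\delta\ne0\}$ gets $T_p(-2,\sigma)$. Let $\bar x_p\in\{0,\dots,p-1\}$ represent $x_p$, and add $\lambda\bar x_p$ to component $q$, where $\lambda\in\Z_q\setminus\{0\}$. A shift with $s_p=\delta\in\{1,\dots,p-1\}$ changes $\bar x_p$ by $\delta$ or $\delta-p$, and neither is $0$ modulo $q$. This takes care of the group. Each shift in the block excludes at most two values of $\lambda$. The shifts with $s_p=\delta$ and $s_p=-\delta$ exclude the same values, because $\eta_{-\delta}=-\eta_\delta$. So at most $p-1<q-1$ values are excluded, and some $\lambda$ works.

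\item For $\sigma\ne0$, the group $\{(0,0,\sigma)\}$ gets $T_p(-4,\sigma^*)$. Add $g_{\chi_\sigma}$ to component $p$ and subtract it from component $q$. Lemma~\ref{rename} handles component $p$. By~\eqref{incr}, component $q$ changes by $\pm1$ or $2$ along the group, and by $\pm3$, $\pm4$ or $\pm6$ along the block. These numbers are nonzero modulo $q\ge5$.
\end{enumerate}
The blocks are distinct because $-1$ and $-2$ do not lie in $\{1,\dots,(q-1)/2\}$ modulo $q$. Now apply Proposition~\ref{lift}(i). \qed
\end{proof}

\begin{proposition}\label{case2}
If $\mathcal A=\{p,q\}$ and $p\,rd_p\le h<q\,rd_pd_q$, then there is a plan of dimension $d$.
\end{proposition}

\begin{proof}
For $c_0\in\{2,3\}$, to be chosen below, take the least $e=rd_pq^j$ with $h/e<qc_0$. Then $e\mid d$ and $c_0\le c<qc_0$. Since $p\nmid d/e$, we may take $\Pi=\{q\}$.

Write $G=\Z_p\times\Z_q\times V$. The blocks are $\Z_p\times T_q(\tau)$ for $\tau\in V$, so $k/J=pq$. Each block contains one shift for every pair $(s_p,s_q)$ with $s_q\neq0$. Its reserve consists of the shifts with
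\begin{equation}\label{res}
s_p=\xi\in\{1,\dots,p-1\},\qquad s_q\notin\{0,-\xi,p-\xi\}.
\end{equation}
Thus $|F|=(p-1)(q-3)$.

For $\sigma\ne0$, the {\em ordinary} group $Z_\sigma=\Z_p\times\{0\}\times\{\sigma\}$ gets the block $\Z_p\times T_q(\sigma^*)$. By Lemma~\ref{rename} we may take $B'=B$.

The remaining block goes to the {\em exceptional} group $Z_0=(\Z_p\setminus\{0\})\times\{0\}\times\{0\}$. Adding $\bar x_p$ to component $q$ shows that the following set is good: $Z_0$, together with all shifts satisfying~\eqref{res} and all shifts with $s_p=0\ne s_q$. So here we may take $|B'|=|F|+q-1$.

\medskip\noindent{\em Case 1: $q\ge7$.} Take $c_0=2$. The padding is at most $c-1$, so
\[
\rho\ge\min(|F|,\ |F|+q-c).
\]
For $2\le c\le q$ we get $(c+1)\rho\ge3(p-1)(q-3)\ge pq$. On $q\le c\le2q-1$, the function $(c+1)(|F|+q-c)$ is concave. At $c=2q-1$ it equals $2q\big((p-2)(q-3)-2\big)\ge2q(4p-10)\ge pq$. Hence (B) holds. Moreover $\rho\ge pq/(c+1)$, which is at least $1$, and is at least $q>p\ge\nu$ when $c<p$. When $c\ge p$ we have $\nu\le1$. So $\rho\ge\nu$.

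\medskip
For the rest of the proof $(p,q)=(3,5)$. Blocks have $12$ elements and $k/J=15$.

\medskip\noindent{\em Case 2: $h\le a(k-3)$.} We may choose $w$ to vanish on $Z_0$, so condition~\eqref{res} is not needed. Let the reserve of a block be all $8$ of its shifts with $s_3\ne0$, and take $c_0=2$. Then $\rho\ge\min(8,13-c)$ with $2\le c\le9$. This gives (B) and $\rho\ge4\ge\nu$.

\medskip\noindent{\em Case 3: $h>a(k-3)$.} Choose $w$ equal to $a$ outside $Z_0$. Keep the reserves~\eqref{res}, of size $4$, and take $c_0=3$, so that $3\le c\le14$. An ordinary group has $z=3$, $\nu=1$ and $\rho=\min(4,15-c)$. Hence $(c+1)\rho\ge15$.

For $Z_0$ we pool the layers. Its total weight, at most $2a$, is padded from $\beta$ copies of a block, where to begin with $\beta=a$. Each copy offers $4$ shifts with $s_3=0$ and a reserve of size $4$. The total amount left on these reserves is
\[
\rho_0\ge\min(4\beta,\ 8\beta+1-c).
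\]
So $(c+1)\rho_0\ge15\beta$ if $\beta\ge2$ or $c\le7$. In that event $\rho_0\ge\beta\ge\lceil2a/3\rceil$, which is at least the number of loads formed, and $|R|\ge h'$ as in (B).

It remains to treat $a=1$ and $c\ge8$. Here $h\ge ce\ge24$, so $|V|\ge2$.

Suppose that $|V|\ge3$. We let two ordinary groups share one block. If some $\sigma\ne0$ has odd order, take $Z_\sigma$ and $Z_{-\sigma}$ with the block of $Z_\sigma$. Otherwise take $Z_{\sigma_0}$ and any other ordinary group $Z_{\sigma'}$, with the block $\Z_3\times T_5(0)$. Here $\sigma_0$ is the element with $\sigma_0^*=0$, and we apply Lemma~\ref{rename}(i) with a linear form equal to $1$ at both $\sigma_0$ and $\sigma'$. In either case the merged group has $z=6$, $\nu=1$ and $\rho=4$. The block that has been freed goes to $Z_0$, and now $\beta=2$.

Suppose that $|V|=2$. Then $h\le29$, which forces $e=3$, $c\le9$ and $h'\le2$. Pad $Z_0$ from the eight shifts with $s_3=0\ne s_5$, in both blocks. The ordinary group needs at most $6$ units of padding. Take them from the four other shifts outside the reserve of its block, and then from the reserve. The two reserves retain at least $2$ and $4$, which is enough.

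In every case Propositions~\ref{small} and~\ref{lift}(i) finish the proof. \qed
\end{proof}

\begin{proposition}\label{case3}
Let $\ell=\max\mathcal A$ and $e_0=r\prod_{p\in\mathcal A}d_p$. If $h\ge\ell e_0$, then there is a plan of dimension $d$.
\end{proposition}

\begin{proof}
The quotient $d/e_0$ is a power of $2$. It exceeds $1$ because $h\le d$, so $k$ is even. Choose $e=2^je_0$ dividing $d$ with $\ell\le c<2\ell$. Write $G=\Z_2\times\Z_\ell\times V$, and let $U$ be the set of shifts with $(s_2,s_\ell)\ne(0,0)$.

Let $F$ be the set of shifts with $s_2=1$ and $s_p\ne0$ for all $p\in\mathcal A$. These shifts are regular, and $|F|\ge2|V|$. By~\eqref{rem},
\begin{equation}\label{two}
h'<\frac{2\ell a|V|}{c+1}\le\min(2,\,2\ell-c)\cdot a|V| .
\end{equation}
If $h\le a|U|$, choose $w$ supported on $U$, filling $F$ first. Take $v=0$ and let $R$ be the part of $w$ on $F$.

Otherwise choose $w$ equal to $a$ on $U$. Each unit of weight on a shift $(0,0,\sigma)$ gives one load $P_i$, so $v\le a|V|$. This load consists of the unit itself, one unit on each shift of $\{0\}\times T_\ell(\sigma^*)$, and $c-\ell$ units on shifts with $s_2=1$. We draw the last of these from $F$ only when nothing else is left. The shifts with $s_2=1$ have total weight $\ell a|V|$. So the load $R$ remaining on $F$ has size at least $\min(2,2\ell-c)\cdot a|V|$. This is at least $v$, and by~\eqref{two} it is at least $h'$. Put $D_i=R/|R|$.

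The permutation of Lemma~\ref{rename}(i) does not alter component $2$. Hence the support of each $P_i+D_i$ is weakly $\ell$-good, and so is $U$. Apply Propositions~\ref{small} and~\ref{lift}(ii). \qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.}
Admissibility is necessary. For the converse, the case $h\le0$ was settled in the preliminaries, and the case where $k$ is a power of $2$ at the start of this section. Propositions~\ref{case1}, \ref{case2} and~\ref{case3} cover all other cases. So there is a plan of dimension $d$, and Proposition~\ref{mark} gives $[a,b]_k^n$. \qed

\section{$[a,b]_k^n$ for General $k$}\label{sec:general}

When the weights are large, many directions can draw their padding from the same shift, and the counting of blocks is no longer needed.

\medskip\noindent{\it Proof of Theorem~\ref{large}.}
The hypothesis says that $h\ge8k^4$. By Theorem~\ref{main}, we may assume that $\gcd(k,d)$ has a prime divisor $\ell\ge7$. Put $w_0=\lfloor h/(k-1)\rfloor\ge8k^3$, and choose $w$ with values $w_0$ and $\lceil h/(k-1)\rceil$. Note that $h<kw_0$.

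Starting from $r$, multiply by the prime factors of $d'$ one at a time. Take the odd primes first, in increasing order, and the factors $2$ last. Let $e=rf$ be the first number reached with $h/e<4k^2$. Then either $e=r$ and $h'=0$, or $c\ge4k$. Let $\Pi$ consist of $\ell$ and the odd prime divisors of $d/e$. Let $U$ be the set of shifts with $s_p\ne0$ for all $p\in\Pi$. Let $\bd 1\in G$ have every entry equal to $1$, and let $F$ be the set of shifts in $U$ that have the same class as $\bd 1$.

We claim that every shift $s$ has a partner $u\in F$ such that $\{s,u\}$ is $\Pi$-good. Choose a component $i$ with $s_i\ne0$, taking component $3$ if $3\in\Pi$ and $s_3\ne0$.
\begin{enumerate}
\item If $3\notin\Pi$ or $s_3\ne0$, let $u=\bd 1$.
\item If $3\in\Pi$ and $s_3=0$, obtain $u$ from $\bd 1$ by putting $u_i=-2s_i$. In this case $f$ is a power of $3$, so $u\in F$. Add $g_\chi$ to component $3$, where $\chi(x)=x_i/s_i$. Since $\eta_1=-1$, Lemma~\ref{rename}(i) applies to both $s$ and $u$.
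\end{enumerate}
Now let $p\ge5$ be a prime in $\Pi$. If component $p$ is component $i$, then $s_p$ and $u_p$ are already nonzero. Otherwise add $\phi_p(x_i)$ to component $p$, where $\phi_p$ takes values in $\Z_p$ and satisfies
\[
s_p+\phi_p(y+s_i)-\phi_p(y)\ne0,\qquad 1+\phi_p(y+u_i)-\phi_p(y)\ne0
\]
for all $y$. The second condition is automatic if $u_i=0$. Each value $\phi_p(y)$ occurs in at most four nontrivial conditions, so $\phi_p$ can be chosen greedily. Component $i$ is never altered, so these changes together form a permutation of $G$. This proves the claim.

For every shift $s\notin U$, pad the weight $w(s)$ with fewer than $c$ units on its partner, and cut the result into $\lceil w(s)/c\rceil$ loads $P_i$. The total padding is less than $kc\le4k^3\le w_0/2$. So every shift in $F$ retains weight at least $w_0/2$. Let $R$ be the weight remaining on $F$.

If $h'=0$, take all $D_i=0$. Otherwise $c\ge4k$, and we let $D_i$ be one unit on the partner that belongs to $P_i$. Then
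\[
v\le h/c+k\le w_0/4+k\le w_0/2,\qquad h'<h/c\le w_0/4 .
\]
Hence $\sum D_i\le R$ and $|R|\ge h'$, and these loads lie in a single class. Propositions~\ref{small}, \ref{lift}(i) and~\ref{mark} give $[a,b]_k^n$. \qed

\section{Conclusion and Remarks}\label{sec:end}

The conjecture remains open only when $\gcd(k,b-a)$ has at least three odd prime divisors and $0<(k-1)a+b-n<8k^4$. Proposition~\ref{shift} reduces the conjecture to the cases $a=0$ and $n-b<k$, without changing $h$. So for each fixed $k$, only finitely many pairs $(a,n-b)$ are left, although infinitely many values of $b-a$ may go with each pair. We have not tried to optimize the bound $8k^4$.

Sections~\ref{sec:lift} and~\ref{sec:small} place no restriction on $k$. What fails for three odd primes is the count in Proposition~\ref{case1}. For $k=105$, the same recipe produces $28$ groups and only $24$ blocks. It would be enough to find a plan of small dimension that uses the invertible shifts more economically.

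\section*{Appendix}

\noindent{\it Proof of Lemma~\ref{square}.}
We construct $2\ell$ permutations $\pi_\alpha$ of a set of size $2\ell$ with two properties: no two of them agree at any point, and every quotient $\pi_{\alpha'}^{-1}\pi_\alpha$ with $\alpha\ne\alpha'$ has only even cycles. Putting the symbol $\alpha$ in the cells $(x,\pi_\alpha(x))$ then gives a Latin square. The two $\alpha$-cells in line with the $\alpha'$-cell of row $x$ lie in rows $x$ and $\pi_\alpha^{-1}\pi_{\alpha'}(x)$. So coloring the rows alternately along the cycles proves the lemma.

\medskip\noindent{\em The case $\ell=3$.} Use the set $\Z_5\cup\{\infty\}$, and let $\pi_\infty$ be the identity. For $u\in\Z_5$, let $\pi_u$ exchange $u$ and $\infty$ and send every other $x$ to $2x-u$. No two of these agree at a point, and
\[
\pi_0=(0\ \infty)(1\ 2\ 4\ 3),\qquad \pi_1^{-1}\pi_0=(3\ \infty)(0\ 1\ 4\ 2).
\]
Conjugation by an affine map $g$ of $\Z_5$ sends $\pi_u$ to $\pi_{g(u)}$, and the affine group is doubly transitive. Hence all quotients have cycle type $(2,4)$.

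\medskip\noindent{\em The case $\ell\ge5$.} Use the set $\Z_\ell\times\Z_2$. Put $\lambda_0=1/3$ and $\lambda_1=-1$ in $\Z_\ell$. Let $\sigma_u$ be the transposition of $(u,0)$ and $(u,1)$. For $(u,i)\in\Z_\ell\times\Z_2$ define
\[
A_{u,i}(x,j)=\big(u+\lambda_{i+j}(x-u),\ i+j\big),\qquad \pi_{u,i}=A_{u,i}\,\sigma_u .
\]
Fix $(x,j)$. Since $\lambda_0,\lambda_1\notin\{0,1\}$, its images under the $\pi_{u,i}$ with $u\ne x$ are all the points whose first entry is not $x$. The two permutations with $u=x$ give the other two points. So no two permutations agree at $(x,j)$.

The quotient $\pi_{u',i'}^{-1}\pi_{u,i}$ is conjugate to $B\sigma_u\sigma_{u'}$, where $B=A_{u',i'}^{-1}A_{u,i}$. Since $\lambda_0^{-1}-1=2$ and $\lambda_1^{-1}-1=-2$, we have
\[
B(x,j)=\big(x+(-1)^j\theta,\ j+i+i'\big),\qquad \theta=(-1)^i\,2(u-u') .
\]
There are three cases.
\begin{enumerate}
\item $u=u'$ and $i\ne i'$. Then $B\sigma_u\sigma_{u'}=B$ is a product of $\ell$ disjoint transpositions.

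\item $u\ne u'$ and $i\ne i'$. The cycles of $B$ are the pairs $O_x=\{(x,0),(x+\theta,1)\}$. The transposition $\sigma_u$ links $O_u$ with $O_{u-\theta}$, and $\sigma_{u'}$ links $O_{u'}$ with $O_{u'-\theta}$. These are two different edges of a cycle of length $\ell$, so they form a forest. Each transposition therefore merges two even cycles into one.

\item $u\ne u'$ and $i=i'$. Write $u'=u+N\theta$ with $0<N<\ell$. The orbit of $(u,1)$ takes $N$ steps through $\Z_\ell\times\{0\}$ to reach $(u',0)$, and then $N$ steps through $\Z_\ell\times\{1\}$ to return. In the same way, the orbit of $(u,0)$ has length $2(\ell-N)$. These two even cycles contain all the points.
\end{enumerate}
\qed

\end{document}
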